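# Geometrically constrained walls in the plane from one $H^1$ estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morini and Slastikov proved existence, uniqueness and classification of stable transition layers in a planar dumbbell with a small neck, and described their asymptotics in five regimes. We give a short, self-contained proof of these results. One explicit function approximates the layer in $H^1$, uniformly in the aspect ratio of the neck, and the asymptotics in all five regimes follow from this estimate.

## 1. Introduction

Consider the energy $\int\frac12|\nabla u|^2+W(u)$ on a dumbbell whose neck has length of order $\varepsilon$ and width of order $\delta$. A *wall* is a critical point close to one well of $W$ in the left bulk and to another in the right bulk.

**Known results.** The model comes from Bruno [2]. The three-dimensional problem was analysed by Kohn and Slastikov [5] and by Cristoferi, Fissore and Morandotti [4]. In the plane, Morini and Slastikov treated symmetric data in [7] and general data in [8]. The main results of [8] are existence, uniqueness and local minimality of walls, a classification for convex bulks, and the asymptotics in five regimes. I know of no later or simpler proof. (References to [8] are to its arXiv version.)

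The asymptotic analysis in [8] first matches upper and lower energy bounds. It then proves an energy estimate at scale $\delta$ by contradiction, using barriers and the Riemann mapping theorem, and uses barriers again to find the growth of the limit. Compactness up to the boundary and uniqueness for the limit problems are imported from [7]. Two regimes are worked out separately, and three are left to the reader.

**What is new.** Regard the dumbbell as three resistors in series, with total resistance $R$, and let $U$ be the corresponding explicit potential. We show that $U$ solves the equation up to an error $O(R^{-1}+\sqrt{\varepsilon\delta})$ in the dual of $H^1$. Local convexity of the energy then gives a wall $u$ with
$$\|u-U\|_{H^1}\le C\big(R^{-1}+\sqrt{\varepsilon\delta}\big).$$
The Dirichlet integral is scale invariant in the plane, so this estimate survives blow-up at the neck. It gives both compactness and the behaviour of the limit at infinity.

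The barriers, the matching of energy bounds, the contradiction argument at scale $\delta$ and the Riemann map are therefore not needed. No result of [7] or [8] is used. We also obtain an energy expansion with a uniform remainder. The geometry need only be Lipschitz, and the neck need not be flat near its ends.

**Credit.** Minimizing in a ball around a step function is from [5], and deducing uniqueness from the second variation is from [8]. Functions similar to $U$ appear in [8], as competitors for upper energy bounds. Adding neck and end resistances goes back to Rayleigh [9]. Combining an approximate solution with a stability estimate is a standard method; see [1, 10] for recent linear examples in degenerating domains.

## 2. Setting and results

Write $z=(x,y)$. Let $\Omega^\pm\subset\{\pm x>0\}$ be bounded connected Lipschitz open sets such that $\Omega^\pm\cap B_{2r_0}(0)$ are half-discs. Let $f_1,f_2$ be positive Lipschitz functions on $[-1,1]$, and fix constants $b,K$ with $0<b<f_i<K$. Put
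$$N=\{|x|\le1,\ -f_2(x)<y<f_1(x)\},\qquad N_\varepsilon=\{(\varepsilon x,\delta y):(x,y)\in N\},$$
$$p_\pm=(\pm\varepsilon,0),\qquad \Omega_\varepsilon^\pm=p_\pm+\Omega^\pm,\qquad \Omega_\varepsilon=\Omega_\varepsilon^-\cup N_\varepsilon\cup\Omega_\varepsilon^+ .$$
The parameters $\varepsilon,\delta$ are small and independent, and constants $C$ depend on neither. We write $\|\cdot\|$ and $\|\cdot\|_q$ for the norms of $H^1(\Omega_\varepsilon)$ and $L^q(\Omega_\varepsilon)$.

Let $W\in C^2(\mathbb R)$, with set of wells $V=\{W'=0,\ W''>0\}$, and let
$$F(v,E)=\int_E\tfrac12|\nabla v|^2+W(v),\qquad F(v)=F(v,\Omega_\varepsilon).$$
A function $u\in H^1$ is a *critical point* if $F'(u)\varphi:=\int\nabla u\cdot\nabla\varphi+W'(u)\varphi=0$ for all $\varphi\in H^1$. It is *stable* if also $F''(u)[\varphi]:=\int|\nabla\varphi|^2+W''(u)\varphi^2\ge0$ for all $\varphi\in H^1$.

### The explicit approximation

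Set
$$h=f_1+f_2,\qquad m=\int_{-1}^1\frac1h,\qquad \theta(x)=\frac1m\int_{-1}^x\frac1h-\frac12,\qquad \lambda=\frac\varepsilon\delta,$$
$$R=\frac2\pi\ln\frac{r_0}{K\delta}+m\lambda,\qquad \rho=\frac1R+\sqrt{\varepsilon\delta}.$$
Since $R\varepsilon\delta\le C(\varepsilon\delta|\ln\delta|+\varepsilon^2)$,
$$R\to\infty\quad\text{and}\quad R\rho^2\to0\qquad\text{as }\varepsilon,\delta\to0.\tag{1}$$
Define
$$G_\pm(z)=\frac1\pi\ln^+\frac{r_0}{\max(|z-p_\pm|,K\delta)},\qquad
P=\begin{cases}\pm(R/2-G_\pm)&\text{in }\Omega_\varepsilon^\pm,\\ m\lambda\,\theta(x/\varepsilon)&\text{in }N_\varepsilon.\end{cases}$$
The two formulas for $P$ agree on the *mouths* $N_\varepsilon\cap\{x=\pm\varepsilon\}$, so $P\in H^1(\Omega_\varepsilon)$. Direct computation gives
$$\nabla P=\Big(\frac1{\delta h(x/\varepsilon)},0\Big)\ \text{ in }N_\varepsilon,\qquad \int_{N_\varepsilon}|\nabla P|^2=m\lambda,\qquad \int_{\Omega_\varepsilon}|\nabla P|^2=R.\tag{2}$$

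For $\alpha,\beta\in V$, let $a$ be the function equal to $\alpha$ for $x<0$ and to $\beta$ for $x>0$. Put
$$J=\frac{\beta-\alpha}R,\qquad U=\frac{\alpha+\beta}2+JP,\qquad F_0=W(\alpha)|\Omega^-|+W(\beta)|\Omega^+|.$$
In the bulks $|U-a|=|J|G_\pm$, and $G_\pm$ is bounded in $L^2$. In the neck $|U-a|\le|\beta-\alpha|$. Hence
$$\|U-a\|_2\le C\rho.\tag{3}$$

### Statements

**Theorem 1 (existence, uniqueness, minimality).** Let $\alpha,\beta\in V$, possibly equal, and let $M\ge\max(|\alpha|,|\beta|)$. There are $\eta,\mu,C>0$ such that the following holds for all small $\varepsilon,\delta$.

(a) There is exactly one critical point $u=u^{\alpha,\beta}$ with $|u|\le M$ and $\|u-a\|_1\le\eta$. It is stable and takes values between $\alpha$ and $\beta$.

(b) It satisfies
$$\|u-U\|\le C\rho,\qquad \Big|F(u)-F_0-\frac{(\beta-\alpha)^2}{2R}\Big|\le C\rho^2.$$

(c) If $v\in H^1$, $\|v-u\|_1\le\eta$ and $|v|\le M$, then $F(v)\ge F(u)+\frac\mu2\|v-u\|^2$. The condition $|v|\le M$ can be dropped if $W(\xi)\ge-A(1+\xi^2)$ for some constant $A$.

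The lower bound on $W$ in (c) is implicit in [8], whose proof chooses a minorant of $W$ with bounded second derivative. Some lower bound is necessary. Suppose $W(\xi)=-\xi^6$ for large $|\xi|$ and $\psi$ is a bump function. Then $v_k=u+k\psi(k\,\cdot)$ tends to $u$ in $L^1$, while $F(v_k)\to-\infty$.

**Theorem 2 (classification).** Suppose that $\xi W'(\xi)>0$ for $|\xi|\ge M$. Then every critical point satisfies $|u|\le M$.

Suppose also that $W''\ne0$ at every zero of $W'$, and that $\Omega^\pm$ are smooth and convex. Then, for small $\varepsilon,\delta$, the stable critical points are exactly the $u^{\alpha,\beta}$ with $\alpha,\beta\in V$. Exactly $n(n-1)$ of them are nonconstant, where $n=\#V$.

For the asymptotics, let $\varepsilon,\delta\to0$ in such a way that
$$\lambda\to\lambda_*\in[0,\infty],\qquad m\lambda/R\to\tau\in[0,1].$$
Thus $\tau$ is the neck's share of the resistance. We blow up at a point $c$ and set $D_\varepsilon=(\Omega_\varepsilon-c)/\delta$. The point $c$ and the limit domain $D$ are as follows.

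- If $\lambda_*=0$, then $c=0$ and $D=\mathbb R^2\setminus\{(0,y):y\ge\min f_1\text{ or }y\le-\min f_2\}$.
- If $0<\lambda_*<\infty$, then $c=0$ and $D=\{|x|>\lambda_*\}\cup\{(\lambda_*x,y):(x,y)\in N\}$.
- If $\lambda_*=\infty$, then $c=p_\pm$ (either sign) and $D=\{\pm x>0\}\cup\{-f_2(\pm1)<y<f_1(\pm1)\}$.

In each case $1_{D_\varepsilon}\to1_D$ a.e., and every compact subset of $D$ eventually lies in $D_\varepsilon$.

Up to a bounded set, $D$ consists of a left *end* and a right *end*. Each end is of one of two types and carries a coordinate $t>0$:

- A half-plane bounded by $x=x_0$, minus the half-disc of radius $K$ about $z_0=(x_0,0)$. Here $t=\frac1\pi\ln(|z-z_0|/K)$.
- A half-strip of width $h(\pm1)$. Here $t=|x|/h(\pm1)$.

Put $\sigma=1$ on the right end and $\sigma=-1$ on the left end, and let $Q_r=(-r,r)^2$. Call $w$ *Neumann-harmonic* if $w\in H^1(D\cap Q_r)$ for all $r$ and $\int_D\nabla w\cdot\nabla\psi=0$ for all $\psi\in H^1(D)$ of bounded support. The limit problem is
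$$\Phi\text{ is Neumann-harmonic},\qquad \Phi(0)=0,\qquad \Phi/t\to\sigma\ \text{ uniformly as }t\to\infty\text{ in each end}.\tag{4}$$

**Theorem 3 (asymptotics).** Let $\alpha\ne\beta$ and $u=u^{\alpha,\beta}$.

(a) The energy splits as
$$R\,F(u,N_\varepsilon)\to\frac\tau2(\beta-\alpha)^2,\qquad R\big(F(u,\Omega_\varepsilon\setminus N_\varepsilon)-F_0\big)\to\frac{1-\tau}2(\beta-\alpha)^2.$$

(b) If $\lambda_*=\infty$, then $u(\varepsilon x,\delta y)\to\frac{\alpha+\beta}2+\tau(\beta-\alpha)\theta(x)$ in $H^1(N)$.

(c) If $\tau<1$, then (4) has a unique solution $\Phi$, and
$$\Phi_\varepsilon(z):=\frac{u(c+\delta z)-u(c)}J\ \longrightarrow\ \Phi(z)\quad\text{in }W^{2,q}_{\rm loc}(D)\text{ for all }q<\infty.$$
Moreover, $1_{D_\varepsilon}\nabla\Phi_\varepsilon\to1_D\nabla\Phi$ in $L^2_{\rm loc}(\mathbb R^2)$. The value $u(c)$ tends to $\frac{\alpha+\beta}2$ if $c=0$, and to $\frac{\alpha+\beta}2\pm\frac\tau2(\beta-\alpha)$ if $c=p_\pm$.

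Section 6 reads off the statements of [8] from these theorems.

## 3. Two estimates

In this section we assume that $W''$ is bounded.

**Lemma 4 (convexity).** There are $\eta,\mu>0$ such that, for small $\varepsilon,\delta$, we have $F''(v)[\varphi]\ge\mu\|\varphi\|^2$ for all $\varphi\in H^1$ and all $v$ in
$$\mathcal B=\{v\in H^1(\Omega_\varepsilon):\|v-a\|_1\le2\eta\}.$$

*Proof.* The rectangle $(-r_0,r_0)\times(-b\delta,b\delta)$ lies in $\Omega_\varepsilon$. Let $S=(-\varepsilon,\varepsilon)\times(-b\delta,b\delta)$ be its central part. The embedding $H^1(-r_0,r_0)\subset L^\infty$ on horizontal lines gives $\int_S\varphi^2\le C\varepsilon\|\varphi\|^2$.

On a vertical section of the neck,
$$\varphi(x,y)^2\le2\varphi(x,y')^2+4K\delta\int|\partial_y\varphi(x,\cdot)|^2.$$
Average over $|y'|<b\delta$ and integrate over $(x,y)\in N_\varepsilon$. This gives
$$\int_{N_\varepsilon}\varphi^2\le C(\varepsilon+\delta^2)\|\varphi\|^2.$$
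In the bulks, use Hölder's inequality and $H^1(\Omega^\pm)\subset L^4$. For every measurable $E\subset\Omega_\varepsilon$ we obtain
$$\int_E\varphi^2\le C\big(|E|^{1/2}+\varepsilon+\delta^2\big)\|\varphi\|^2.$$

Choose $0<\mu\le\frac12$ and $d>0$ such that $W''\ge2\mu$ within distance $d$ of $\alpha$ and of $\beta$. For $v\in\mathcal B$, the set $E=\{|v-a|>d\}$ has measure at most $2\eta/d$. Hence
$$F''(v)[\varphi]\ge2\mu\|\varphi\|^2-(1+\sup|W''|)\int_E\varphi^2\ge\mu\|\varphi\|^2$$
when $\eta,\varepsilon,\delta$ are small. ∎

**Lemma 5 (residual).** For all $\varphi\in H^1(\Omega_\varepsilon)$ we have $|F'(U)\varphi|\le C\rho\|\varphi\|$.

*Proof.* Since $W'(a)=0$, (3) gives $\|W'(U)\|_2\le C\rho$. Since $\nabla U=J\nabla P$, it remains to prove
$$\int_{\Omega_\varepsilon}\nabla P\cdot\nabla\varphi=O(\|\varphi\|).\tag{5}$$
Let $\varphi_\pm$ be the mean of $\varphi$ over the segment $\Sigma_\pm=\{\pm\varepsilon\}\times(-b\delta,b\delta)$.

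*The bulks.* The means of $\varphi$ over $\Sigma_\pm$, over the mouth containing it, and over the semicircle $|z-p_\pm|=K\delta$ in $\Omega^\pm_\varepsilon$ differ by $O(\|\nabla\varphi\|_2)$. This follows from the trace and Poincaré inequalities on a half-disc, because means and the Dirichlet integral are scale invariant.

In polar coordinates, $\int_{\Omega_\varepsilon^\pm}\nabla G_\pm\cdot\nabla\varphi$ equals the mean of $\varphi$ over the semicircle of radius $K\delta$ minus its mean over the semicircle of radius $r_0$. The second mean is $O(\|\varphi\|)$ by the trace inequality. Thus
$$\int_{\Omega_\varepsilon^\pm}\nabla P\cdot\nabla\varphi=\mp\varphi_\pm+O(\|\varphi\|).\tag{6}$$

*The neck.* We claim that
$$\int_{N_\varepsilon}\nabla P\cdot\nabla\varphi=\varphi_+-\varphi_-+O(\|\varphi\|).\tag{7}$$
If $\lambda\le1$, then by (2) and Cauchy–Schwarz both the left side and $\varphi_+-\varphi_-=\frac1{2b\delta}\int_S\partial_x\varphi$ are $O(\sqrt\lambda\,\|\varphi\|)$.

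If $\lambda>1$, consider the mean of $\varphi$ over a vertical section,
$$\bar\varphi(x)=\int_0^1\varphi\big(x,\ \delta\,(sh-f_2)(x/\varepsilon)\big)\,ds.$$
The second argument of $\varphi$ has $x$-derivative $O(1/\lambda)$, and $ds=|\nabla P|\,dy$. Integrating $\bar\varphi'$ therefore gives
$$\Big|\bar\varphi(\varepsilon)-\bar\varphi(-\varepsilon)-\int_{N_\varepsilon}\nabla P\cdot\nabla\varphi\Big|\le\frac C\lambda\int_{N_\varepsilon}|\nabla P||\nabla\varphi|\le\frac C{\sqrt\lambda}\|\varphi\|.$$
We saw above that $\bar\varphi(\pm\varepsilon)=\varphi_\pm+O(\|\varphi\|)$, so (7) follows.

When we add (6), for both signs, and (7), the terms $\varphi_\pm$ cancel. This proves (5). ∎

For later use, (6) and (2) also give
$$|\varphi_\pm|\le C\sqrt R\,\|\varphi\|.\tag{8}$$

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

*Bounded $W''$.* Lemma 4 and Taylor's formula give
$$F(w)\ge F(v)+F'(v)(w-v)+\tfrac\mu2\|w-v\|^2\qquad(v,w\in\mathcal B).\tag{9}$$
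In particular, the closed convex set $\mathcal B$ contains at most one critical point. By (3), it contains $U$. The functional $F$ is continuous, convex and coercive on $\mathcal B$, so it has a minimizer $u$ there.

Since $F(u)\le F(U)$, inequality (9) and Lemma 5 yield
$$\tfrac\mu2\|u-U\|^2\le-F'(U)(u-U)\le C\rho\|u-U\|.$$
So $\|u-U\|\le C\rho$, and then $\|u-a\|_1\le C\rho<\eta$. Thus $u$ is interior to $\mathcal B$ and is a critical point. It is stable by Lemma 4, and (9) gives (c) for all $v$ with $\|v-u\|_1\le\eta$.

Since $F'(u)=0$, we have $F(U)-F(u)=O(\|U-u\|^2)=O(\rho^2)$. Also $|W(U)-W(a)|\le C|U-a|^2$, so (2) and (3) give $F(U)=F_0+\frac12J^2R+O(\rho^2)$. This proves (b).

*General $W$.* Let $I$ be the closed interval with endpoints $\alpha,\beta$. Let $\widehat W$ equal $W$ on $I$, continued on each side by the second-order Taylor polynomial at the endpoint. The first part gives a critical point $u$ for $\widehat W$.

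The derivative $\widehat W'$ is positive to the right of $I$ and negative to its left. Testing the equation with $(u-\max I)^+$ and $(\min I-u)^+$ shows that $u$ takes values in $I$. Hence $u$ is a stable critical point for $W$ and satisfies (b).

Now take $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ on $[-M,M]$, and put
$$\widetilde W(\xi)=\chi(\xi)W(\xi)-(1-\chi(\xi))A(1+\xi^2).$$
Here $A$ is the constant in (c) if there is one, and $A=0$ otherwise. Then $\widetilde W''$ is bounded and $\widetilde W=W$ on $[-M,M]$. If the lower bound in (c) holds, then $\widetilde W\le W$ everywhere. The first part, applied to $\widetilde W$, provides $\eta$ and $\mu$ and gives the uniqueness in (a) and both statements in (c). ∎

### Proof of Theorem 2

Testing with $(u-M)^+$ and $(-M-u)^+$ gives $|u|\le M$. Testing with $u$ then gives $\|u\|\le C$. Under the further hypotheses $V$ is finite, since the zeros of $W'$ form a compact set of isolated points.

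Take any sequence of stable critical points with $\varepsilon,\delta\to0$. Along a subsequence, their translates converge weakly in $H^1(\Omega^\pm)$ and a.e. to bounded functions $w^\pm$. A smooth test function on $\overline{\Omega^\pm}$ that vanishes near $0$ can eventually be translated and extended by zero to $\Omega_\varepsilon$. Such functions are dense in $H^1(\Omega^\pm)$, because a point has zero capacity. Passing to the limit, $w=w^\pm$ is a stable critical point on $\Omega^\pm$.

By the theorem of Casten–Holland [3] and Matano [6], $w$ is constant. We recall their argument. Elliptic regularity gives $w\in W^{3,q}$ for all $q<\infty$. With $\kappa\ge0$ the curvature of the boundary, differentiating the equation and the Neumann condition gives
$$F''(w)[w_x]+F''(w)[w_y]=-\int_{\partial\Omega^\pm}\kappa|\nabla w|^2\le0.$$
By stability, each of $w_x,w_y$ is either zero or a first Neumann eigenfunction of $-\Delta+W''(w)$. Such an eigenfunction has no zero in $\overline{\Omega^\pm}$, by the strong maximum principle and Hopf's lemma. But $w_x$ vanishes where the normal is horizontal, and $w_y$ where it is vertical. So $\nabla w=0$.

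The constants $w^\pm$ satisfy $W'=0$ and $W''\ge0$, so they are wells $\alpha,\beta$. By Theorem 1(a), the subsequence eventually coincides with $u^{\alpha,\beta}$. Since the sequence was arbitrary, there are no other stable critical points for small $\varepsilon,\delta$.

Finally, $u^{\alpha,\alpha}\equiv\alpha$. The other $u^{\alpha,\beta}$ are nonconstant and distinct, because $\|u^{\alpha,\beta}-a\|_1\to0$. ∎

## 5. Proof of Theorem 3

Put $e=u-U$. By Theorem 1(b), (1) and (8),
$$R\|e\|^2\to0,\qquad e_\pm\to0.\tag{10}$$

### Parts (a) and (b)

By (2), $R\int_{N_\varepsilon}|\nabla U|^2=RJ^2m\lambda\to\tau(\beta-\alpha)^2$. By (10), the same limit holds with $u$ in place of $U$. Also $R\int_{N_\varepsilon}|W(u)|\le CR\varepsilon\delta\to0$. This proves the first limit in (a). The second follows by subtraction from Theorem 1(b).

For (b), we have $U(\varepsilon x,\delta y)=\frac{\alpha+\beta}2+\frac{m\lambda}R(\beta-\alpha)\theta(x)$ on $N$. When $\lambda\ge1$, the function $\hat e(x,y)=e(\varepsilon x,\delta y)$ satisfies
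$$\int_N|\nabla\hat e|^2=\int_{N_\varepsilon}\big(\lambda e_x^2+\lambda^{-1}e_y^2\big)\le\lambda\|e\|^2\to0.$$
Its mean over $\{1\}\times(-b,b)$ is $e_+\to0$. Poincaré's inequality gives $\hat e\to0$ in $H^1(N)$.

### The limit problem

**Lemma 6.** Let $w$ be Neumann-harmonic in $D$.

(i) On each end, $w/t\to\sigma$ uniformly if and only if $\nabla(w-\sigma t)$ is square integrable there.

(ii) If $\nabla w\in L^2(D)$, then $w$ is constant.

Consequently, (4) has at most one solution.

*Proof.* (i) A logarithm or a dilation gives conformal coordinates $(t,s)\in(0,\infty)\times(0,1)$ on the end. By reflection and separation of variables,
$$w-\sigma t=A_0+B_0t+\sum_{k\ge1}\big(A_k\mathrm e^{-k\pi t}+B_k\mathrm e^{k\pi t}\big)\cos k\pi s.$$
Looking at each Fourier coefficient, we see that either condition in (i) forces $B_k=0$ for all $k\ge0$. In that case $w-\sigma t-A_0$ and its gradient decay exponentially in $t$, so both conditions hold.

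(ii) Take the usual compactly supported logarithmic cutoffs on $\mathbb R^2$, with $0\le\zeta_k\le1$, $\zeta_k\to1$ pointwise and $\|\nabla\zeta_k\|_{L^2}\to0$. Testing with $\zeta_k\arctan w$ gives
$$\int_D\zeta_k\frac{|\nabla w|^2}{1+w^2}\le\frac\pi2\|\nabla w\|_{L^2(D)}\|\nabla\zeta_k\|_{L^2}\to0.$$
So $w$ is constant.

The difference of two solutions of (4) has finite Dirichlet integral by (i). It is constant by (ii), and it vanishes at $0$. ∎

### Part (c)

Since $\tau<1$, we have $R=O(|\ln\delta|)$. Therefore $\rho\le C|J|$ and $\delta^2R\to0$. Put $P_\varepsilon(z)=P(c+\delta z)$. Theorem 1(b) and scale invariance give the key bound
$$\int_{D_\varepsilon}|\nabla\Phi_\varepsilon-\nabla P_\varepsilon|^2\le C.\tag{11}$$
From the formula for $P$, we have $|\nabla P_\varepsilon|\le C$, and $\nabla P_\varepsilon\to\sigma\nabla t$ pointwise on each end. The equation for $u$ gives $|\Delta\Phi_\varepsilon|\le C\delta^2R$ and
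$$\Big|\int_{D_\varepsilon}\nabla\Phi_\varepsilon\cdot\nabla\psi\Big|\le C\delta^2R\int_{D_\varepsilon}|\psi|\qquad\text{for all }\psi\in H^1(D_\varepsilon).\tag{12}$$
Below, functions and their gradients are extended by zero outside their domains.

*Step 1: compactness.* We have $\Phi_\varepsilon(0)=0$ and $\Delta\Phi_\varepsilon\to0$ uniformly. By (11), the gradients are bounded in every $L^2(Q_r)$. By Poincaré's inequality and interior elliptic estimates, a subsequence converges in every $W^{2,q}_{\rm loc}(D)$ to a harmonic function $\Phi$ with $\Phi(0)=0$. The gradients converge a.e., hence weakly in every $L^2(Q_r)$.

Each vertical section of $D_\varepsilon\cap Q_r$ is an interval meeting the compact segment $[-r,r]\times\{0\}\subset D$, on which $\Phi_\varepsilon$ is uniformly bounded. Integrating along these sections bounds $\Phi_\varepsilon$ in $L^2(Q_r)$. So $\Phi\in H^1(D\cap Q_r)$.

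By (11) and Fatou's lemma, $\nabla(\Phi-\sigma t)$ is square integrable on each end.

*Step 2: the Neumann condition.* We transfer test functions from $D$ to $D_\varepsilon$ by the maps
$$T_\varepsilon(x,y)=\begin{cases}(x-\lambda g(y),\,y)&\text{if }\lambda_*=0,\\ (\lambda_*x/\lambda,\,y)&\text{if }0<\lambda_*<\infty,\\ (x,\,(1-\lambda^{-1/2})y)&\text{if }\lambda_*=\infty.\end{cases}$$
Here $g$ is a fixed smooth function, equal to a minimum point of $f_1$ for $y\ge b$ and to a minimum point of $f_2$ for $y\le-b$. These diffeomorphisms tend to the identity in $C^1_{\rm loc}$.

For each $r$, eventually $T_\varepsilon(D_\varepsilon\cap Q_r)\subset D$. In the first case, the preimages of the two slits lie outside $D_\varepsilon$. In the second, $T_\varepsilon$ maps neck onto neck. In the third, the rescaled neck profiles differ from $f_i(\pm1)$ by $O(r/\lambda)$ in $Q_r$.

Let $\psi\in H^1(D)$ have bounded support. Then $\psi\circ T_\varepsilon$ defines an element $\psi_\varepsilon$ of $H^1(D_\varepsilon)$, with uniformly bounded support. We have $\psi_\varepsilon\to\psi$ and $\nabla\psi_\varepsilon\to\nabla\psi$ in $L^2(\mathbb R^2)$, since $T_\varepsilon\to\mathrm{id}$ and $1_{D_\varepsilon}\to1_D$ a.e. Inserting $\psi_\varepsilon$ in (12) gives $\int_D\nabla\Phi\cdot\nabla\psi=0$.

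By Lemma 6, $\Phi$ solves (4) and is its only solution. Hence the whole family converges.

*Step 3: strong convergence of the gradients.* Let $r$ be large, and let $0\le\zeta\in C_c^\infty(Q_{2r})$ equal $1$ on $Q_r$. The set $D_\varepsilon\cap Q_{2r}$ consists of one or two rectangles and a piece of the neck. Each is uniformly bi-Lipschitz equivalent to a square, except the neck when $\lambda_*=0$, and on that neck $\nabla\zeta=0$.

Sobolev's inequality therefore bounds $\Phi_\varepsilon\nabla\zeta$ in $L^4$. Together with a.e. convergence, this gives $\Phi_\varepsilon\nabla\zeta\to\Phi\nabla\zeta$ in $L^2$. Testing (12) with $\zeta\Phi_\varepsilon$ and the limit equation with $\zeta\Phi$, we get
$$\int\zeta|\nabla\Phi_\varepsilon|^2=-\int\Phi_\varepsilon\nabla\zeta\cdot\nabla\Phi_\varepsilon+o(1)\ \longrightarrow\ -\int\Phi\nabla\zeta\cdot\nabla\Phi=\int\zeta|\nabla\Phi|^2.$$
So the weak convergence of the gradients in $L^2(Q_r)$ is strong.

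*Step 4: the value at $c$.* By (10), the mean of $u$ over $\Sigma_\pm$ is
$$\frac{\alpha+\beta}2\pm\frac{Jm\lambda}2+e_\pm\ \longrightarrow\ \frac{\alpha+\beta}2\pm\frac\tau2(\beta-\alpha).$$
For $c=p_\pm$ or $c=0$, the segment $(\Sigma_\pm-c)/\delta$ stays in a compact subset of $D$, where $\Phi_\varepsilon$ is uniformly bounded. Hence $u(c)$ differs from this mean by $O(|J|)$. When $c=0$ we have $\lambda_*<\infty$, so $\tau=0$. This completes the proof. ∎

## 6. The theorems of Morini and Slastikov

An *admissible family* in [8] is a uniformly bounded family of critical points tending in $L^1$ to wells $\alpha\neq\beta$ in the two bulks. The neck contributes only $O(\varepsilon\delta)$ to $\|u-a\|_1$. So, by Theorem 1, $u^{\alpha,\beta}$ is admissible and every admissible family eventually coincides with it.

Theorem 1 thus gives local minimality, existence and uniqueness [8, Theorems 3.3, 3.6, 3.8]. Theorem 2 gives the classification [8, Theorem 3.12].

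The five asymptotic theorems are the following cases of Theorem 3, where $L=|\ln\delta|$ and $0<\ell<\infty$.

| Regime and theorem in [8] | Scaling | $\lambda_*$ | $\tau$ | $R\sim$ |
|---|---|---|---|---|
| Thick, 4.5 | $\delta/\varepsilon\to\infty$ | $0$ | $0$ | $2L/\pi$ |
| Normal, 4.3 | $\delta/\varepsilon\to\ell$ | $1/\ell$ | $0$ | $2L/\pi$ |
| Supercritical thin, 4.14 | $\delta/\varepsilon\to0,\ \delta L/\varepsilon\to\infty$ | $\infty$ | $0$ | $2L/\pi$ |
| Critical thin, 4.6 | $\delta L/\varepsilon\to\ell$ | $\infty$ | $\frac{\pi m}{\pi m+2\ell}$ | $\frac{\pi m+2\ell}{\pi\ell}L$ |
| Subcritical thin, 4.12 | $\delta L/\varepsilon\to0$ | $\infty$ | $1$ | $m\varepsilon/\delta$ |

**Energies.** Substitute the last two columns in Theorem 3(a). In the critical regime, for example,
$$L\,F(u,N_\varepsilon)\to\frac{\ell\pi^2m(\beta-\alpha)^2}{2(\pi m+2\ell)^2},\qquad L\big(F(u,\Omega_\varepsilon\setminus N_\varepsilon)-F_0\big)\to\frac{\pi\ell^2(\beta-\alpha)^2}{(\pi m+2\ell)^2}.$$

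**Neck profiles.** The limit $v$ in Theorem 3(b) has $hv'$ constant. It is therefore the unique minimizer of $\int_{-1}^1h(v')^2$ with boundary values $\frac{\alpha+\beta}2\pm\frac\tau2(\beta-\alpha)$, which is how [8] describes it.

**Blow-up profiles.** In the first four regimes, [8] considers $L(u(c+\delta z)-u(c))=LJ\,\Phi_\varepsilon(z)$. By Theorem 3(c), this converges to $j\Phi$, where
$$j=\lim LJ=\tfrac\pi2(1-\tau)(\beta-\alpha).$$
The limit is the unique Neumann-harmonic function that vanishes at $0$ and is asymptotic to $\pm\frac j\pi\ln|z|$ in the half-planes and to $jx/h(\pm1)$ in the half-strip. These are the limit problems of [8].

In the normal regime, [8] rescales by $\varepsilon$ instead of $\delta$. Since $|\ln\varepsilon|\sim L$ there, this only replaces the limit by $j\Phi(z/\ell)$.
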